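\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\be}{\mathbf e}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\rbar}{\bar\rho}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title[Triangular crystalline lifts]{Triangular crystalline lifts and potential
diagonalizability without residual hypotheses}
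\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be any prime and $K/\Qp$ any finite extension. Let $\rho$ be a
crystalline representation of $G_K$, of any dimension, with
pseudo-Barsotti--Tate weights; for unramified $K$ this means that the weights lie
in $[0,p]$. We prove that every invariant flag of $\rbar$ lifts to an invariant
flag in a crystalline lift with the same weights, on the same irreducible
component of the crystalline deformation ring as $\rho$. It follows that $\rho$
is potentially diagonalizable. This removes the cyclotomic-freeness hypotheses
from theorems of Gao and Bartlett. For odd $p$, the bounds on the weights in the
lifting theorem cannot be increased.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $K/\Qp$ a finite extension, with residue field $k$,
ramification degree $e$, and $f=[k:\F_p]$. Let $F/\Qp$ be a finite extension
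containing a Galois closure of $K$, with integers $\cO$, uniformizer $\varpi$ and
residue field $\F$. A bar denotes reduction modulo $\varpi$. The cyclotomic
character $\varepsilon$ has Hodge--Tate weight $-1$. One passes to the opposite
convention by twisting by a crystalline character.

Following \cite{GLS15,Bar23}, a crystalline representation of $G_K$ is
\emph{pseudo-Barsotti--Tate} if the following holds for each $\tau\colon k\to\F$:
among the $e$ embeddings $K\to F$ inducing $\tau$, the Hodge--Tate weights lie in
$[0,p]$ for one of them and in $[0,1]$ for all the others. Weights may be
repeated.

For $\rbar\colon G_K\to\GL_d(\F)$ and a collection $\mu$ of labelled weights, let
$R^\mu_{\rbar}$ be the reduced $\cO$-flat quotient of the universal lifting ring
whose $\overline{\mathbb Q}_p$-points are the crystalline lifts of weights $\mu$.
Its generic fibre is regular \cite[Theorem 3.3.8]{Kis08}, so the irreducible and
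connected components of the generic fibre coincide.

\begin{mainthm}\label{A}
Let $\rho\colon G_K\to\GL_d(\cO)$ be crystalline and pseudo-Barsotti--Tate, with
weights $\mu$. Let $P\subset\GL_d$ be a block upper triangular parabolic subgroup
with $\rbar(G_K)\subset P(\F)$. Then, after a finite extension of $F$, there is a
crystalline representation $\rho'\colon G_K\to P(\cO)$ with weights $\mu$ and
reduction $\rbar$, which lies on the same irreducible component of
$\Spec R^\mu_{\rbar}[1/p]$ as $\rho$.
\end{mainthm}

In particular, if $\rbar$ is upper triangular, then every component contains an
upper triangular lift.

\begin{mainthm}\label{B}
Every pseudo-Barsotti--Tate crystalline representation of $G_K$ is potentially
diagonalizable in the sense of \cite{BLGGT}. In particular, if $K/\Qp$ is
unramified, every crystalline representation with weights in $[0,p]$ is
potentially diagonalizable.
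\end{mainthm}

Over $\Qp$ the representation $\rho$ is itself triangular, although its flag need
not lift a prescribed flag of $\rbar$.

\begin{mainthm}\label{C}
Let $\rho\colon G_{\Qp}\to\GL_d(\cO)$ be crystalline with weights
$0\le r_1\le\dots\le r_d\le p$, and suppose that $\rbar$ is upper triangular.
After a finite extension of $F$, which is unnecessary if the $r_m$ are distinct,
$\rho$ is conjugate to an upper triangular representation whose $m$-th diagonal
character is an unramified twist of $\varepsilon^{-r_m}$.
\end{mainthm}

For every odd $p$, Theorem \ref{A} becomes false if $[0,p]$ is replaced by
$[0,p+1]$, or $[0,1]$ by $[0,2]$. See Proposition \ref{sharp}.

\subsection*{Earlier results}
Gao \cite{Gao} proved that an upper triangular $\rbar$ has an upper triangular
crystalline lift with the weights of $\rho$, assuming that $K=\Qp$, that $p>2$,
that the weights are distinct and in $[0,p]$, and that no ratio of two diagonal
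characters of $\rbar$ is $\bar\varepsilon$. He treated some other fields under
further conditions in \cite{Gao2,Gao3}. For $d=2$ and regular
pseudo-Barsotti--Tate weights, the existence of reducible lifts is due to
Gee--Liu--Savitt \cite{GLS14,GLS15}, and to Wang \cite{Wang} for $p=2$. Gao and
Liu \cite{GL14} proved potential diagonalizability for unramified $K$ and weights
in $[0,p-1]$.

The strongest results that we know of in arbitrary dimension are Bartlett's. He
extended Gao's theorem to unramified $K$ \cite{Bar21}. He then proved Theorem
\ref{B} for unramified $K$ \cite{Bar20} and for all $K$ \cite{Bar23}, by finding
triangular points on components. All three papers assume that $\rbar$ is
\emph{cyclotomic-free}, in slightly different senses. In \cite{Bar23} this means
that, over some unramified extension of $K$, the Jordan--H\"older factors of
$\rbar$ are characters and include no pair $\psi,\psi\bar\varepsilon^{-1}$ with
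$\psi$ unramified. The hypothesis makes a resolution of $R^\mu_{\rbar}$ smooth.
It fails for the trivial representation whenever $K$ contains the $p$-th roots of
unity, and so for every $K$ when $p=2$.

Two recent papers treat other weights over ramified fields. Bartlett--Le
Hung--Levin \cite{BLL} construct resolutions for weights in $[0,p-1]$, and prove
potential diagonalizability for $d=3$, $p\ge5$ and weights $(2,1,0)$. Pham--Yin
\cite{PY} construct mod $p$ local models for regular weights when, above each
$\tau$, the widths of the weights sum to at most $p+e-1$, with strict inequality
for some $\tau$. Neither covers the extreme pseudo-Barsotti--Tate case, in which
all these sums equal $p+e-1$.

\subsection*{What is new}
Theorems \ref{A} and \ref{B} have no cyclotomic-freeness or other genericity
hypothesis, and no restriction on $p$, $K$ or $d$. Moreover Theorem \ref{A} lifts
an arbitrary prescribed flag, complete or partial, on an arbitrary prescribed
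component, without extending $K$. Theorem \ref{C} shows that in Gao's setting one
can take $\rho'=\rho$, with no condition on the diagonal characters.

\subsection*{Method}
Without cyclotomic-freeness, the mod $p$ Breuil--Kisin module does not determine
the action of $G_K$, and the lifting problem is obstructed. We therefore add one
coordinate, a normalized residue $N$ of Kisin's connection. We build a family of
crystalline lattices through $\rho$, cut out by a known number of equations.
Modulo $\varpi$ these reduce to one matrix equation
\[
N=g\bigl(\gamma+\alpha\varphi(N)\beta\bigr)g^{-1},\qquad \alpha\beta=\beta\alpha=0,
\]
in the unknowns $g,N$. Its solution scheme can be singular and reducible. We show
that it is reduced, and that it has the expected dimension inside every
parabolic. The first fact makes the generic fibre of the family connected. The
second makes the $P$-valued locus flat over $\cO$, so that it has a point in
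characteristic zero.

Several ideas come from earlier work. Deducing connectedness from a reduced
special fibre goes back to Kisin \cite{Kis09}. Imposing the monodromy condition
by equations, and recording a truncation of the connection, appear in \cite{LLLM}
and \cite{BLL}. The matrix $N$ is a form of the integral Sen operator of
\cite{GL24}, and Proposition \ref{criterion} is related to the classification of
lattices in \cite{PY}. Proposition \ref{shape} is a version, adapted to a flag,
of the structure theorems of \cite{GLS14,GLS15,Bar23}. We prove the versions that
we need.

\section{Breuil--Kisin modules and stable lattices}

\subsection{Notation}
Put $W=W(k)$. Fix a uniformizer $\pi$ of $K$, with minimal polynomial
$E\in W[u]$. Index the embeddings $\tau_j\colon W\to\cO$ by $j\in\Z/f$, so that
$\tau_j\circ\varphi=\tau_{j-1}$. Let $\kappa_{j,1},\dots,\kappa_{j,e}$ be the
embeddings of $K$ extending $\tau_j$, where $\kappa_{j,1}$ is the one at which
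weights in $[0,p]$ are allowed.

A \emph{coefficient ring} is a complete local Noetherian $\cO$-algebra $A$ with
finite residue field. The words finite and flat refer to $\cO$. Put
\[
W_A=W\otimes_{\Zp}A=\prod_{j\in\Z/f}A,\qquad \fS_A=W_A[[u]].
\]
The Frobenius $\varphi$ is $A$-linear, with $\varphi(x)_j=x_{j-1}$ on $W_A$ and
$\varphi(u)=u^p$. A dot denotes $d/du$. Set
\[
\pi_i=(\kappa_{j,i}(\pi))_j\in W_\cO,\qquad v_i=u-\pi_i,\qquad v=v_1.
\]
Then $E=v_1\cdots v_e$ and $\fS_A=W_A[[v_i]]$. We regard $\nu\in(\Z^d)^f$ as a
diagonal matrix over $W_A$, and write $v_i^\nu$ for the corresponding diagonal
matrix of powers of $v_i$. Let $\fp$ be the algebra of block upper triangular
matrices whose unit group is $P$.

Call $C\in\Mat_d(\fS_A)$ \emph{small} if there is a (necessarily unique)
$C^*\in\Mat_d(\fS_A)$ with
\begin{equation}\label{small}
CC^*=C^*C=v^{p-1}E.
\end{equation}
Note that $v^{p-1}E\equiv u^{p+e-1}\pmod\varpi$.

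Choose a compatible system $\pi^\flat$ of $p$-power roots of $\pi$, and let
$G_\infty\subset G_K$ be its stabilizer. Embed $W[[u]]$ in
$\Ainf=W(\cO_{\Cp^\flat})$ by $u\mapsto[\pi^\flat]$. The kernel of
$\theta\colon\Ainf\to\cO_{\Cp}$ is generated by $E$. Let $\zeta$ be a generator
of $\Zp(1)\subset\cO_{\Cp^\flat}^\times$ and put
\[
z=u\,\varphi^{-1}([\zeta]-1).
\]
Then $|\theta(z)|=|\pi|\,|p|^{1/(p-1)}$, and $zE$ is a unit multiple of
$u([\zeta]-1)$. Hence for $\sigma\in G_K$ we have
\begin{equation}\label{sigmau}
\sigma(u)-u=zE\,b_\sigma,\qquad b_\sigma\in\Ainf,
\end{equation}
and $b_\sigma$ is a unit if $\sigma$ moves $\pi^{1/p}$. Such $\sigma$ exist for
every $p$.

\subsection{Results that we use}
Let $A$ be a finite coefficient ring, and let $C\in\Mat_d(\fS_A)$ be invertible
over $\fS_A[1/E]$. Let $\fM_C$ be the Breuil--Kisin module with $\fS_A$-basis
$\be$ and $\varphi(\be)=\be C$. Put
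$T_C=(\fM_C\otimes_{W[[u]]}W(\Cp^\flat))^{\varphi=1}$. We use the following
facts, in the covariant normalization of \cite[\S2.1]{Bar20}. They hold for all
$p$.

\smallskip\noindent\textbf{(F1)}
$T_C$ is a free $A$-module of rank $d$ with a continuous action of $G_\infty$,
and $T_C\otimes_{\Zp}W(\Cp^\flat)=\fM_C\otimes W(\Cp^\flat)$. The construction is
exact and commutes with change of $A$. For $A=\F$, the $G_\infty$-stable
subspaces of $T_C$ correspond to the \'etale $\varphi$-submodules of
$\fM_C[1/u]$. See \cite{Fon90} and \cite[1.2.7]{Kis09}.

\smallskip\noindent\textbf{(F2)}
The functor $\fM_C\mapsto T_C$ is fully faithful on Breuil--Kisin modules that
are free over $W[[u]]$. Restriction of crystalline $\Qp$-representations to
$G_\infty$ is fully faithful. Every $G_K$-stable $\cO$-lattice in a crystalline
representation with nonnegative weights is of the form $T_C$, with $A=\cO$. See
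\cite[2.1.12, 2.1.14, 2.1.15]{Kis06}.

For flat $A$ we say that $T_C[1/p]$ \emph{is crystalline} if its
$G_\infty$-action extends to a crystalline $G_K$-action. By (F2) the extension is
unique and $A$-linear.

\smallskip\noindent\textbf{(F3)}
Let $A$ be flat. The matrix $M$ of Kisin's connection is the solution in
$\Mat_d(W_A[1/p][[u]])$ of
\begin{equation}\label{conn}
MC+\dot C=pu^{p-1}C\varphi(M).
\end{equation}
The solution is unique, since $M\mapsto pu^{p-1}C\varphi(M)C^{-1}$ raises the
$u$-adic order. Let $U$ be the solution of $\dot U=-MU$ with $U|_{u=0}=1$. Then
$U$ converges on the open unit disc, and is invertible away from the zeros of
$\lambda=\prod_{n\ge0}\varphi^n(E/E(0))$. The representation $T_C[1/p]$ is
crystalline if and only if $M$ has at most simple poles, that is, $\lambda M$ is
holomorphic. In that case its $\kappa_{j,i}$-weights are the exponents of the
elementary divisors of the $j$-th component of $C$ at $v_i=0$, and $C|_{u=0}$ is
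a matrix of Frobenius on $D_{\mathrm{cris}}$. See
\cite[\S1.2, 1.3.15, 2.1.5]{Kis06}.

\smallskip\noindent\textbf{(F4)}
Let $A$ be flat and $T_C[1/p]$ crystalline. Define $G_\sigma$ by
$\sigma(\be)=\be G_\sigma$, using (F1). Then
\[
G_\sigma=1+zH_\sigma,\qquad H_\sigma\in\Mat_d(\Ainf\otimes_{\Zp}A)[1/p],
\]
and $H_\sigma\in\Mat_d(\Ainf\otimes_{\Zp}A)$ if $T_C$ is $G_K$-stable. Moreover
$\be U$ is a basis of $D_{\mathrm{cris}}$, so $G_\sigma\sigma(U)=U$ over
$B_{\mathrm{dR}}^+\otimes_{\Zp}A$. For stable lattices this is
\cite[Proposition 2.1.10, Theorem 2.1.12]{Bar20}, following \cite{GLS14}. In
general, apply it to a stable lattice in $T_C[1/p]$, whose Breuil--Kisin module
is isogenous to $\fM_C$ by (F2).

\subsection{The residue detects stable lattices}

\begin{lemma}\label{graded}
Let $F_1/F$ be finite. Let $Z\in\GL_d(F_1((y)))$, and suppose that
$y\frac{dZ}{dy}Z^{-1}$ has entries in $F_1[[y]]$. Then $Z=Z_0\,y^\nu w$, where
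$Z_0\in\GL_d(F_1[[y]])$, $\nu\in\Z^d$, and $w\in\GL_d(\cO_{F_1})$ is upper
triangular modulo the maximal ideal.
\end{lemma}

\begin{proof}
The lattice $\Lambda=Z^{-1}F_1[[y]]^d$ is stable under $y\,d/dy$. This operator
is diagonalizable on $y^{-n}F_1[[y]]^d/y^nF_1[[y]]^d$, with eigenspaces
$y^iF_1^d$. So $\Lambda=\prod_i y^i\Lambda_i$ for an increasing chain of
subspaces $\Lambda_i\subset F_1^d$.

The modules $\Lambda_i\cap\cO_{F_1}^d$ are direct summands. By the Bruhat
decomposition, there is an invertible upper triangular matrix over the residue
field such that the reduction of each summand is spanned by a subset of its
columns. Lift each column to the smallest summand whose reduction contains it,
and call the resulting matrix $w^{-1}$. Then
$\Lambda=w^{-1}y^{-\nu}F_1[[y]]^d$ for some $\nu$, as required.
\end{proof}

\begin{prop}\label{lattice}
Let $A$ be finite, flat and reduced. Let $C$ be small, with $T_C[1/p]$
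crystalline. Put $N=(EM)|_{v=0}\in\Mat_d(W_A[1/p])$.
\begin{enumerate}
\item $T_C$ is $G_K$-stable if and only if $N\in\Mat_d(W_A)$.
\item Suppose that $A=\cO$, that $T_C$ is $G_K$-stable, that $\bar C$ lies in
$\fp$, and that the resulting flag of $T_C/\varpi$ is $G_K$-stable. Then $\bar N$
lies in $\fp$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $v$ divides $E$, we have
\[
\cB:=(\Ainf\otimes_{\Zp}A)/(v)=\prod_j\cO_{\Cp}\otimes_{\cO_K,\kappa_{j,1}}A.
\]
This ring is $p$-adically complete, $p$-torsion free, and faithfully flat over
$W_A$. We compute in the direct factor
$\prod_jB^+_{\mathrm{dR}}\otimes_{K,\kappa_{j,1}}A[1/p]$ of
$B^+_{\mathrm{dR}}\otimes_{\Zp}A$. There $v=[\pi^\flat]-\pi$, and we write
$\theta$ for reduction modulo $v$, with values in $\cB[1/p]$.

The ring $W_A[1/p]$ is a product of fields, and $v\dot UU^{-1}=-vM$ has no pole
at $v=0$. Lemma \ref{graded} gives $U=U_0v^\nu w$, with $w$ constant and $U_0$
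invertible at $v=0$. The residue of $M$ is therefore
$\Theta=-\theta(U_0)\,\nu\,\theta(U_0)^{-1}$, and $N=\dot E(\pi)\Theta$. By (F4),
\[
G_\sigma=U_0\,(\sigma(v)/v)^{-\nu}\,\sigma(U_0)^{-1}.
\]
By \eqref{sigmau}, $\theta(\sigma(v)/v)=1+x_\sigma$ with
$x_\sigma=\theta(zb_\sigma)\dot E(\pi)$. Put
$\ell_\sigma=\log(1+x_\sigma)/\dot E(\pi)$. As $|\theta(z)|<|p|^{1/(p-1)}$, we
obtain
\begin{equation}\label{sen}
\theta(G_\sigma)=\exp(\ell_\sigma N),\qquad
\log\theta(G_\sigma)=\ell_\sigma N,\qquad
|\ell_\sigma|=|\theta(zb_\sigma)|.
\end{equation}
Both series converge, because $\Theta$ is diagonalizable with integer
eigenvalues. We also note that $\theta(z)^{n-1}/n!$ is integral for $n\ge1$ and
tends to $0$.

Suppose that $T_C$ is stable, and choose $\sigma$ with $b_\sigma$ a unit. By
\eqref{sen}, $N$ is a unit multiple of
\[
\sum_{n\ge1}(-1)^{n-1}\frac{\theta(z)^{n-1}}{n}\,\theta(H_\sigma)^n\in\Mat_d(\cB).
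\]
Faithful flatness gives $N\in\Mat_d(W_A)$. Under the hypotheses of (2),
$\bar G_\sigma$ lies in $\fp$. So does $\bar H_\sigma$, since $z$ is a
non-zero-divisor modulo $\varpi$. The same series then shows that $\bar N$ lies
in $\fp$.

Conversely, suppose that $N$ is integral, and fix any $\sigma$. By \eqref{sen},
$\theta(H_\sigma)\in\Mat_d(\cB)$. Let $n\ge1$ be such that $H=\varpi^nH_\sigma$
is integral. Then $H\equiv0$ modulo $(\varpi,v)$. So the matrix $\bar H$, whose
entries lie in the finite free $\cO_{\Cp^\flat}$-module
$\cO_{\Cp^\flat}\otimes_{\F_p}A/\varpi$, is divisible by $u$.

Since $\sigma$ commutes with $\varphi$, we have
$G_\sigma\sigma(C)=C\varphi(G_\sigma)$. Multiply this by $\varpi^n$, reduce
modulo $\varpi$, and multiply on the right by $\sigma(\bar C^*)$. The result is
\[
z\,\sigma(u)^{p+e-1}\bar H=z^p\,\bar C\varphi(\bar H)\sigma(\bar C^*).
\]
In $\cO_{\Cp^\flat}$ the elements $u$ and $z$ have valuations $1/e$ and
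$1/e+1/(p-1)$. Thus $z^{p-1}$ and $\sigma(u)^{p+e-1}$ differ by a unit, and
$\bar H$ is a unit multiple of $\bar C\varphi(\bar H)\sigma(\bar C^*)$. It
follows that $\bar H$ is divisible by $u^{p^m}$ for all $m$, so $\bar H=0$. Hence
$\varpi^{n-1}H_\sigma$ is integral, and by descending induction so is $H_\sigma$.
Therefore $G_K$ preserves $\fM_C\otimes W(\Cp^\flat)$, and also its
$\varphi$-invariants $T_C$.
\end{proof}

\section{The connection in families}

Fix $\eta\in\cO$ with $|\eta|=|\pi|$. Each $\pi_i$ and each $\varphi(\pi_i)$ is a
unit multiple of $\eta$ in $W_\cO$. For a flat coefficient ring $A$ put
\[
S_A=\Bigl\{\sum_{n\ge0}s_nv^n:\ s_n\in\eta^{-\lfloor n/p\rfloor}W_A\Bigr\}
\subset W_A[1/p][[v]].
\]
This is an $\eta$-adically complete ring containing $\fS_A$. An element with unit
constant term is a unit. Truncation gives a ring homomorphism
$S_A\to W_A[v]/(v^p)$. Congruences modulo powers of $v$ are always taken in
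$W_A[1/p][[v]]$.

The element $\varphi(v_i)/\eta=((v+\pi_1)^p-\varphi(\pi_i))/\eta$ lies in $S_A$
and has unit constant term. Consequently
\[
c:=p/\varphi(E)\in S_A^\times.
\]
Also $\varphi(v)^n\eta^{-\lfloor n/p\rfloor}\in\eta^{n-\lfloor n/p\rfloor}S_A$.
So $\varphi$ extends to $S_A$, and
\begin{equation}\label{contract}
\varphi(s)\equiv\varphi(s_0)\pmod{\eta S_A}.
\end{equation}
For $s=\sum s_nv^n$ put $s^\sharp=\sum_{n\ge0}s_{n+p-1}v^n$. We have
$\fS_A^\sharp\subset\fS_A$ and $\eta S_A^\sharp\subset S_A$. Since
$u^{p-1}\in v^{p-1}+\eta\fS_A$, it follows that
\begin{equation}\label{shift}
(u^{p-1}S_A)^\sharp\subset S_A.
\end{equation}
If $A$ is finite, then $S_A[1/p]$ is the ring of bounded analytic functions on
the disc $\Delta=\{|u|<|\eta|^{1/p}\}$ with coefficients in $W_A[1/p]$, and
$\varphi$ is the usual Frobenius.

For $C$ small and $L\in\Mat_d(S_A)$, define two matrices over $S_A$:
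\[
B(L)=c\,u^{p-1}\varphi(L),\qquad \Phi_C(L)=\bigl(CB(L)-\dot C\bigr)C^*.
\]
For $M=L/E$, equation \eqref{conn} is equivalent to
\begin{equation}\label{main}
\Phi_C(L)=v^{p-1}L.
\end{equation}
If $C=DY$ with $Y\in\GL_d(\fS_A)$, then $D$ is small, and the Leibniz rule gives
\begin{equation}\label{leibniz}
\Phi_C(L)=D\bigl(YB(L)-\dot Y\bigr)Y^{-1}D^*-\dot DD^*.
\end{equation}

\begin{prop}\label{criterion}
Let $A$ be finite, flat and reduced, and let $C$ be small. Then $T_C$ is a
$G_K$-stable lattice in a crystalline representation if and only if \eqref{main}
has a solution $L\in\Mat_d(S_A)$. In that case $L=EM$.
\end{prop}

\begin{proof}
Given a solution, uniqueness in \eqref{conn} shows that $M=L/E$. So $M$ has at
most simple poles on $\Delta$. Outside $\Delta$ the matrix $C$ is invertible and
$u\mapsto u^p$ is \'etale. By \eqref{conn}, the largest order of a pole of a
component of $M$ at a point $u\notin\Delta$ is at most the corresponding order at
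$u^p$. By iteration, all poles are simple, and $T_C[1/p]$ is crystalline by (F3).
As $L|_{v=0}$ is integral, $T_C$ is stable by Proposition \ref{lattice}.

Conversely, let $T_C$ be a stable crystalline lattice and put $L=EM$. The matrix
$\lambda M$ is holomorphic on the open unit disc, and $\lambda/E$ has constant
nonzero absolute value on $\Delta$. So $L$ is bounded on $\Delta$, that is,
$L\in\eta^{-n}\Mat_d(S_A)$ for some $n\ge0$. Its constant term is integral by
Proposition \ref{lattice}. If $n\ge1$, then \eqref{contract} gives
$\varphi(L)\in\eta^{1-n}\Mat_d(S_A)$. By \eqref{main} and \eqref{shift},
\[
L=\bigl(u^{p-1}c\,C\varphi(L)C^*\bigr)^\sharp-(\dot CC^*)^\sharp
\in\eta^{1-n}\Mat_d(S_A).
\]
So we may take $n=0$.
\end{proof}

\begin{lemma}\label{fixed}
Let $A$ be a flat coefficient ring, let $C$ be small, and let $N\in\Mat_d(W_A)$.
There is a unique $L=L(C,N)\in\Mat_d(S_A)$ such that $L|_{v=0}=N$ and
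$L-\Phi_C(L)^\sharp$ is constant. Its formation commutes with local homomorphisms
of flat coefficient rings. If $C$ and $N$ lie in $\fp$, so does $L$.
\end{lemma}

\begin{proof}
By \eqref{shift}, the map
\[
L\longmapsto N+\Phi_C(L)^\sharp-\Phi_C(L)^\sharp|_{v=0}
\]
preserves the set of $L\in\Mat_d(S_A)$ with constant term $N$. If two such
matrices are congruent modulo $\eta^nS_A$, then their images are congruent modulo
$\eta^{n+1}S_A$, by \eqref{contract} and \eqref{shift}. So there is a unique
fixed point, namely the limit of the iterates of $N$. The remaining assertions
follow from this description.
\end{proof}

\section{A normal form adapted to the flag}

Let $\rho$ and $P$ be as in Theorem \ref{A}, and let $\fM$ be the Breuil--Kisin
module of $\rho$. By (F1), the flag of $\rbar$ defined by $P$ gives a
$\varphi$-stable flag of $\overline\fM[1/u]$. Its intersection with
$\overline\fM$ is a flag of free direct summands. Choose a basis adapted to this
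flag and lift it to $\fM$. The matrix $C_\rho$ of Frobenius then has reduction in
$\fp$.

By (F3), $C_\rho^{-1}$ has a pole of order at most $p$ at $v_1=0$, and of order
at most $1$ at $v_i=0$ for $i>1$. Since $\cO[[u]]$ is factorial, $C_\rho$ is
small. Let $L_\rho$ be the solution of \eqref{main} given by Proposition
\ref{criterion}, and put $N_\rho=L_\rho|_{v=0}$. Then
$L_\rho=L(C_\rho,N_\rho)$, and $\bar N_\rho$ lies in $\fp$ by Proposition
\ref{lattice}(2).

\begin{prop}\label{shape}
There is a factorization
\[
C_\rho=X\,v_e^{\mu_e}w_e\cdots v_1^{\mu_1}w_1\,Y_\rho
\]
with the following properties.
\begin{enumerate}
\item The $j$-th component of $\mu_i\in(\Z^d)^f$ lists the
$\kappa_{j,i}$-weights of $\rho$ in some order.
\item $X\in\GL_d(\fS_\cO)$ and $w_i\in\GL_d(W_\cO)$, and their reductions lie in
$P$.
\item $Y_\rho$ is a polynomial in $v$ over $\Mat_d(W_\cO)$, of degree at most
$p-1$ and with constant term $1$. It satisfies $\bar Y_\rho=1$ and
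$\dot Y_\rho\equiv Y_\rho B(L_\rho)\pmod{v^{p-1}}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $B(L_\rho)=\sum B_nv^n$. Because of the factor $u^{p-1}$, the matrices
$B_0,\dots,B_{p-2}$ lie in $\eta\Mat_d(W_\cO)$. Put $Y_0=1$ and
$nY_n=\sum_{m<n}Y_mB_{n-1-m}$ for $1\le n\le p-1$. Then $Y_\rho=\sum Y_nv^n$
satisfies (3).

Put $D_0=C_\rho Y_\rho^{-1}$. By \eqref{main} and \eqref{leibniz}, the matrix
$\dot D_0D_0^*=v^{p-1}E\dot D_0D_0^{-1}$ is divisible by $v^{p-1}$. So
$v\dot D_0D_0^{-1}$ has no pole at $v=0$. Lemma \ref{graded}, applied to each
component, gives $D_0=D_1v_1^{\mu_1}w_1$ with $\bar w_1$ upper triangular and
$D_1$ invertible at $v_1=0$. The entries of each component of $D_1$ lie in
\[
\cO[[v_1]][1/v_1]\cap F[[v_1]]=\cO[[v_1]].
\]
At the other roots of $E$, the elementary divisors of $D_1$ are those of
$C_\rho$.

Now let $i=2,\dots,e$ in turn. Neither $D_{i-1}$ nor $v_iD_{i-1}^{-1}$ has a pole
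at $v_i=0$. So Lemma \ref{graded} applies with $y=v_i$, and gives in the same way
$D_{i-1}=D_iv_i^{\mu_i}w_i$ with $D_i\in\Mat_d(\fS_\cO)$.

Put $X=D_e$. Each component of $\det X$ divides a power of $E$ and vanishes at no
root of $E$, so it is a unit. The reductions of $C_\rho$ and of all the factors
other than $X$ lie in $P(W_\F((u)))$, hence so does $\bar X$. Finally, (1)
follows from (F3).
\end{proof}

\section{A matrix equation}

For $j\in\Z/f$ let $\alpha_j,\beta_j,\gamma_j\in\fp(\F)$, with
$\alpha_j\beta_j=\beta_j\alpha_j=0$. Let $Z_P\subset P^f\times\fp^f$ be the closed
$\F$-subscheme of pairs $(g,N)$ satisfying
\begin{equation}\label{Z}
N_j=g_j(\gamma_j+\alpha_jN_{j-1}\beta_j)g_j^{-1}\qquad(j\in\Z/f).
\end{equation}
Let $Z$ be the subscheme of $\GL_d^f\times\Mat_d^f$ defined by the same
equations.

For example, take $f=1$, $d=2$, $P$ the Borel subgroup, $\alpha=\diag(1,0)$,
$\beta=\diag(0,1)$ and $\gamma=0$. Then $N$ has a single possibly nonzero entry
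$n$, and $Z_P$ is the reducible hypersurface $n(g_{11}-g_{22})=0$. This example
arises from extensions of $\bar\varepsilon^{-1}$ by $1$ in weights $\{0,p\}$.

\begin{prop}\label{geometry}
We have $\dim Z_P\le f\dim P$ and $\dim Z\le fd^2$. Moreover $Z$ is geometrically
reduced.
\end{prop}

For the proof we work over $\overline\F$. The following lemma is known
\cite{Mel}; we include a proof that works in every characteristic.

\begin{lemma}\label{orbits}
$P$ has finitely many conjugation orbits on $\{N\in\fp:N^2=0\}$.
\end{lemma}

\begin{proof}
After conjugating by $P$, we may assume that $N$ is strictly upper triangular.
The \emph{top index} of a nonzero vector is the position of its last nonzero
coordinate. By column reduction, there is a basis $x_1,\dots,x_d$, adapted to the
standard complete flag, such that the nonzero vectors $Nx_i$ have distinct top
indices $m(i)$. In particular these vectors are linearly independent. Expand such
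an $Nx_i$ in the basis and apply $N$. Since $N^2=0$, independence gives
$Nx_{m(i)}=0$. Now replace $x_{m(i)}$ by $Nx_i$ for each $i$ with $Nx_i\ne0$. The
new basis is still adapted to the flag, and $N$ sends each of its vectors to
another one or to zero. There are finitely many such matrices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{geometry}]
Let $Z_P^0$ and $Z^0$ be the schemes obtained by replacing all $\gamma_j$ by $0$.

\emph{Step 1: dimension.}
On $Z^0_P$ we have $N_j^2=0$, because $\beta_j\alpha_j=0$. The fibre of
$Z_P^0\to\fp^f$ over $N$ is empty or a coset of the stabilizer of $N$ in $P^f$.
So the preimage of each $P^f$-orbit has dimension at most $f\dim P$. Lemma
\ref{orbits} gives $\dim Z_P^0\le f\dim P$.

The fibres of $Z_P^0\to P^f$ are vector spaces. If $\Sigma_n\subset P^f$ is the
locally closed set over which they have dimension $n$, then
$\dim\Sigma_n+n\le f\dim P$. Each fibre of $Z_P\to P^f$ is empty or a translate
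of the corresponding fibre of $Z_P^0$. Hence $\dim Z_P\le f\dim P$.

This applies also to $P=\GL_d$. Counting equations, we see that $Z$ and $Z^0$ are
local complete intersections, and that all their components have dimension
$fd^2$. It remains to find a smooth point of $Z$ on each component.

\emph{Step 2: the differential.}
Put $a_j=g_j\alpha_j$ and $b_j=\beta_jg_j^{-1}$, so that $a_jb_j=b_ja_j=0$. At a
point $(g,N)$ of $Z$ or of $Z^0$, the differential of the defining equations in
the direction $(\xi_jg_j,n_j)_j$ is
\[
\delta_{g,N}(\xi,n)=\bigl(n_j-a_jn_{j-1}b_j-[\xi_j,N_j]\bigr)_j.
\]
Call an arbitrary pair $(g,N)$ \emph{good} if $\delta_{g,N}$ is surjective. This
is an open condition, and it is unchanged when $N$ is multiplied by a nonzero
scalar. Good points of $Z$ are smooth. By the trace pairing, $(g,N)$ is good if
and only if the system
\begin{equation}\label{dual}
Q_{j-1}=b_jQ_ja_j,\qquad [Q_j,N_j]=0\qquad(j\in\Z/f)
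\end{equation}
has only the zero solution.

\emph{Step 3: good points are dense in $Z^0$.}
Let $(g,N)\in Z^0$. Put $a=a_f\cdots a_1$ and $b=b_1\cdots b_f$. Then $ab=ba=0$
and $N_f=aN_fb$. By Fitting's lemma,
\[
\overline\F^{\,d}=V_a\oplus V_b\oplus V_0,
\]
where the summands are stable under $a$ and $b$, and
\begin{itemize}
\item on $V_a$, the map $a$ is invertible and $b=0$;
\item on $V_b$, the map $b$ is invertible and $a=0$;
\item on $V_0$, both maps are nilpotent.
\end{itemize}
Since $N_f=a^nN_fb^n$ for all $n$, the matrix $N_f$ maps $V_b$ into $V_a$ and
kills $V_a\oplus V_0$.

Let $H$ be the centralizer of $N_f$ in $\GL(V_a)\times\GL(V_b)$, acting trivially
on $V_0$. It is open in a linear space, so it is irreducible. Replacing $g_f$ by
$hg_f$, for $h\in H$, gives an irreducible family of points of $Z^0$ through
$(g,N)$. It suffices to find one good point in this family.

The replacement changes $(a,b)$ to $(ha,bh^{-1})$ and preserves the three
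summands. The element $h_0=(a|_{V_a},(b|_{V_b})^{-1})$ belongs to $H$, because
$N_f=aN_fb$, and it changes to $hh_0$. We can therefore make $h_0$ equal to any
element of $H$. Write $V_a=\im N_f\oplus V_1$, and arrange that $h_0$ is the
identity on $\im N_f\oplus V_b$ and a scalar $x\ne0,1$ on $V_1$.

Let $Q$ solve \eqref{dual} at this point. Then $Q_f=bQ_fa$, so $Q_f$ maps $V_a$
into $V_b$ and kills $V_b\oplus V_0$. The two sides of $Q_fN_f=N_fQ_f$ have
images in $V_b$ and $V_a$ respectively, so $Q_f$ kills $\im N_f$. On $V_1$ the
relation $Q_f=bQ_fa$ reads $Q_f=xQ_f$. Hence $Q_f=0$, and then all $Q_j$ vanish.
So the point is good.

\emph{Step 4: passing from $Z^0$ to $Z$.}
Let $Z_1$ be an irreducible component of $Z$. Choose a reduced, irreducible,
locally closed $\Sigma\subset\GL_d^f$ which is contained and dense in the image of
$Z_1$, and over which the fibres of $Z^0$ have constant dimension. Then
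$Z^0|_\Sigma$ is a vector bundle over $\Sigma$, and $Z|_\Sigma$ is a torsor under
it. So both are irreducible, of the same dimension.

The set $Z|_\Sigma$ contains a dense subset of $Z_1$, so its closure is $Z_1$.
Thus $Z^0|_\Sigma$ has dimension $fd^2$, and is dense in a component of $Z^0$. By
Step 3 it contains a good point $(g,N^0)$. Choose $(g,N)\in Z|_\Sigma$ with the
same $g$. By openness, $(g,N^0+sN)$ is good for some $s\ne0$. Then
$(g,N+s^{-1}N^0)$ is a good point of $Z_1$.
\end{proof}

\section{Proof of Theorem \ref{A}}

\subsection*{Step 1: a family through $\rho$}
Take the factorization of Proposition \ref{shape}. For a matrix $J$, let $J^P$ be
obtained by replacing the entries outside $\fp$ by zero. After a ramified
extension of $F$, we can write
\[
X=X^P+\varpi^2X^\perp,\qquad w_i=w_i^P+\varpi^2w_i^\perp
\]
with $X^\perp$ and $w_i^\perp$ integral. For a variable $t$, put
$X(t)=X^P+\varpi tX^\perp$ and $w_i(t)=w_i^P+\varpi tw_i^\perp$. These matrices
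are invertible. Put
\[
D(t)=X(t)\,v_e^{\mu_e}w_e(t)\cdots v_1^{\mu_1}w_1(t).
\]
Then $D(\varpi)Y_\rho=C_\rho$, the matrix $D(0)$ lies in $\fp$, and
$D(t)\equiv C_\rho\pmod\varpi$.

Let $g,Y_1,\dots,Y_{p-1},N$ be $f$-tuples of $d\times d$ matrices of unknowns.
Let $\cA$ be the power series ring over $\cO$ in $t$ and the entries of
\[
g-1,\quad Y_1,\ \dots,\ Y_{p-1},\quad N-N_\rho^P.
\]
Over $\fS_\cA$ put
\[
Y=1+\sum_{n=1}^{p-1}Y_nv^n,\qquad D=gD(t),\qquad C=DY.
\]
We can write $D=Jv^{\mu_1}w_1(t)$, where $J$ and $J^\dagger=(E/v)J^{-1}$ are both
integral, because the entries of $\mu_2,\dots,\mu_e$ are $0$ or $1$. The entries
of $\mu_1$ lie in $[0,p]$, so $D$ and $C$ are small. Moreover
\begin{equation}\label{D}
\dot DD^*=v^{p-1}\bigl(v\dot JJ^\dagger+J\mu_1J^\dagger\bigr)\equiv0\pmod{v^{p-1}}.
\end{equation}

Let $L=L(C,N)$ be given by Lemma \ref{fixed}. Define $R$ to be the quotient of
$\cA$ by the equations
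\begin{align}
\dot Y&\equiv YB(L)\pmod{v^{p-1}},\label{eq1}\\
N&=\text{the coefficient of $v^{p-1}$ in }\Phi_C(L).\label{eq2}
\end{align}
These involve only the coefficients of $1,v,\dots,v^{p-1}$ in elements of
$S_\cA$. So they are $pfd^2$ equations in $\cA$.

Over any flat coefficient ring to which $R$ maps, \eqref{leibniz}, \eqref{D} and
\eqref{eq1} show that $\Phi_C(L)=v^{p-1}\Phi_C(L)^\sharp$. Equation \eqref{eq2}
and the definition of $L$ show that $\Phi_C(L)^\sharp=L$. Thus \eqref{main} holds
over every such ring.

The representation $\rho$ defines a point $x_0\colon R\to\cO$, given by
$t=\varpi$, $g=1$, $Y=Y_\rho$ and $N=N_\rho$. In particular, the equations lie in
the maximal ideal of $\cA$.

Let $\cA_P$ be the quotient of $\cA$ in which $t$ and all the variables outside
$\fp$ are zero. Put $R_P=R\otimes_\cA\cA_P$ and $m=f\dim P$. Over $\cA_P$ the
matrices $C$ and $N$ lie in $\fp$, hence so does $L$. The entries of \eqref{eq1}
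and \eqref{eq2} outside $\fp$ therefore vanish identically. So $R_P$ is the
quotient of a power series ring in $(p+1)m$ variables by $pm$ equations.

\subsection*{Step 2: $R$ and $R_P$ are flat, and $R/\varpi$ is reduced}
We compute in $(W_\cA/\varpi)[v]/(v^p)$. There $u=v$, and \eqref{contract} gives
\[
B(L)=\bar c_0\,v^{p-1}\varphi(N),
\]
where $c_0$ is the constant term of $c$. So \eqref{eq1} becomes $nY_n=0$ for
$1\le n\le p-1$, that is, $Y=1$. Then $C=g\bar C_\rho$, and \eqref{eq2} becomes
\[
N=g\bigl(\gamma+\alpha\varphi(N)\beta\bigr)g^{-1}.
\]
Here $\alpha=\bar c_0\bar C_\rho|_{u=0}$ and $\beta=\bar C_\rho^*|_{u=0}$, and
$\gamma$ is the coefficient of $u^{p-1}$ in the reduction of
$-\dot C_\rho C_\rho^*$. These three matrices lie in $\fp(W_\F)$, and
$\alpha\beta=\beta\alpha=0$ by \eqref{small}. Written in components, this is
equation \eqref{Z}. Thus, with $x=(1,\bar N_\rho)$,
\[
R/\varpi\cong\widehat{\cO}_{Z,x}[[t]],\qquad
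R_P/\varpi\cong\widehat{\cO}_{Z_P,x}.
\]

By Proposition \ref{geometry}, $\dim R_P/\varpi\le m$. The ring $\cA_P$ is
regular local of dimension $(p+1)m+1$. So the $pm$ equations, followed by
$\varpi$, form a regular sequence. Hence $R_P$ is flat over $\cO$. The same
count, with the extra variable $t$, shows that $R$ is flat. Since $Z$ is reduced
and excellent, $R/\varpi$ is reduced.

As $R_P$ is flat and nonzero, it has a point $x_1$ with values in the integers of
a finite extension of $F$. Extending scalars in $R$ preserves flatness and the
reducedness of the special fibre. So we may assume that $x_1$ has values in $\cO$.
We view it as a point of $R$.

We record two further consequences. First, $R$ is reduced. Indeed, a nilpotent
element is divisible by $\varpi$ with nilpotent quotient, and so lies in
$\bigcap_n\varpi^nR=0$. Second, $\Spec R[1/p]$ is connected. Indeed, if
$r/\varpi^n$ is idempotent with $r\in R$ and $n\ge1$, then $r^2=\varpi^nr$, so
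$r\in\varpi R$. By induction the idempotent lies in the local ring $R$, and is
therefore $0$ or $1$.

\subsection*{Step 3: a Galois representation over $R$}
Let $I$ run through the finite intersections of kernels of $\cO$-algebra maps
$R\to\overline{\Z}_p$. The ring $R[1/p]$ is reduced and Jacobson, and its residue
fields at maximal ideals are finite over $F$. So the ideals $I$ have zero
intersection, and $R=\varprojlim R/I$ as topological rings, by compactness.

Each $R/I$ is a finite, flat, reduced coefficient ring over which \eqref{main}
holds. By Proposition \ref{criterion}, $T_{C\bmod I}$ is a $G_K$-stable lattice in
a crystalline representation. By (F1) these modules are free of rank $d$ over
$R/I$ and compatible with base change. By (F2) the transition maps are
$G_K$-equivariant. Compatible bases exist by compactness. So the inverse limit
$T$ is a free $R$-module of rank $d$ with a continuous action of $G_K$, and
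$T/IT=T_{C\bmod I}$.

The specialization of $T$ at $x_0$ is $\rho$. Lift the given basis of $\rho$ to
$T$. This gives a lift $\rho_R\colon G_K\to\GL_d(R)$ of $\rbar$. At every
$\overline{\Z}_p$-point of $R$, all the factors of $C$ other than $v_i^{\mu_i}$
are invertible at $v_i=0$. By (F3), the corresponding specialization of $\rho_R$
is crystalline of weights $\mu$. Therefore $\rho_R$ defines a map
$R^\mu_{\rbar}\to R$.

Let $\rho_1$ be the specialization of $\rho_R$ at $x_1$. Since $\Spec R[1/p]$ is
connected, $\rho$ and $\rho_1$ lie on the same component of
$\Spec R^\mu_{\rbar}[1/p]$.

\subsection*{Step 4: the flag}
At $x_1$ the matrices $C$ and $L$ lie in $\fp$. So the coordinate flag of $\fM_C$
consists of Breuil--Kisin submodules. By (F1) it gives a $G_\infty$-stable flag of
direct summands of $\rho_1$. Since $\bar C=\bar C_\rho$, this flag lifts the given
flag of $\rbar$.

For each step of the flag, the corresponding upper left blocks of $C$ and $L$
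again satisfy \eqref{main}. By Proposition \ref{criterion}, each member of the
flag is a stable lattice in a crystalline representation. By (F2), its inclusion
in $\rho_1$ is $G_K$-equivariant.

Hence there is $h\in1+\varpi\Mat_d(\cO)$ such that $\rho'=h\rho_1h^{-1}$ takes
values in $P(\cO)$. The conjugates of $\rho_1$ by matrices congruent to $1$ form a
family over a power series ring over $\cO$, which is a domain. So $\rho'$ lies on
the same component as $\rho_1$, and thus as $\rho$. \qed

\section{Consequences and sharpness}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\rho$ be a stable lattice in the given representation. Every irreducible
$\overline\F$-representation of $G_K$ is induced from a character of an
unramified extension. So, after enlarging $F$, there is a finite unramified
extension $K_1/K$ such that $\rbar|_{G_{K_1}}$ is upper triangular in some basis.
The embeddings of $K_1$ above a given embedding of its residue field correspond
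bijectively to the embeddings of $K$ above its restriction to $k$. Hence
$\rho|_{G_{K_1}}$ is pseudo-Barsotti--Tate.

By Theorem \ref{A}, $\rho|_{G_{K_1}}$ lies on the same component as an upper
triangular crystalline representation $\rho'$. This component is regular and has a
rational point, so it is geometrically irreducible. Thus $\rho|_{G_{K_1}}$
connects to $\rho'$ in the sense of \cite[\S1.4]{BLGGT}. A crystalline
representation with an invariant complete flag is potentially diagonalizable
\cite[Lemma 1.4.3(1)]{BLGGT}. The relation ``connects to'' is transitive and is
preserved by restriction \cite[\S1.4]{BLGGT}. So $\rho$ is potentially
diagonalizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Apply Proposition \ref{shape} with $P$ the Borel subgroup. We get
$C_\rho=Xv^{\mu_1}w_1Y_\rho$, where $X$ and $w_1Y_\rho$ are invertible and have
upper triangular reductions. Put $s_m=r_1+\dots+r_m$. The matrix
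$v^{-s_m}\bigwedge^mC_\rho$ is integral. Its reduction is triangular, with at
least one unit on the diagonal. Setting $u=0$, we find that
$p^{-s_m}\bigwedge^m(C_\rho|_{u=0})$ is integral and has a unit eigenvalue.

So the sum of the $m$ smallest slopes of Frobenius on $D_{\mathrm{cris}}(\rho)$
is $s_m$, for every $m$. The slopes are therefore $r_1,\dots,r_d$. Enlarge $F$ to
contain the eigenvalues; it already does so if the slopes are distinct. Choose a
$\varphi$-stable complete flag $(\mathcal D_m)$ such that $\mathcal D_m$ has
slopes $r_1,\dots,r_m$. Weak admissibility gives the following inequalities for
the Hodge and Newton numbers:
\[
s_m\le t_H(\mathcal D_m)\le t_N(\mathcal D_m)=s_m.
\]
So each $\mathcal D_m$ is weakly admissible, and comes from a subrepresentation of
$\rho[1/p]$. The $m$-th graded piece is a crystalline character of weight $r_m$,
hence an unramified twist of $\varepsilon^{-r_m}$. Intersecting this flag with the
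lattice proves the theorem.
\end{proof}

\begin{prop}\label{sharp}
Let $p>2$. In each of the following cases there is a two-dimensional crystalline
representation with the stated weights, whose reduction is upper triangular but
has no upper triangular crystalline lift with those weights:
\begin{enumerate}
\item $K=\Qp$, with weights $\{0,p+1\}$;
\item $K/\Qp$ ramified quadratic, with weights $\{0,p-1\}$ and $\{0,2\}$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases $k=\F_p$, and the weights are $\{0,r_\kappa\}$ with all $r_\kappa$
even and $\sum_\kappa r_\kappa=p+1$. Let $K_2/K$ be the unramified quadratic
extension, and fix an embedding $\tau$ of its residue field. Let $\psi$ be a
crystalline character of $G_{K_2}$ which, for each $\kappa$, has weight $r_\kappa$
at the extension of $\kappa$ inducing $\tau$, and weight $0$ at the other
extension. Then $\rho=\operatorname{Ind}_{G_{K_2}}^{G_K}\psi$ is crystalline with
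the stated weights.

Let $\omega$ and $\omega_2$ be the fundamental characters of $I_K$ of levels one
and two, the latter formed with $\tau$. Then
$\bar\psi|_{I_K}=\omega_2^{-(p+1)}=\omega^{-1}$. So inertia acts on $\rbar$ by the
scalar character $\omega^{-1}$. In particular $\rbar$ has abelian image, and is
upper triangular after enlarging $\F$.

The diagonal characters of an upper triangular crystalline representation with
these weights have only even weights. On inertia, their reductions are even powers
of $\omega$. Since $\omega$ has even order $p-1$, none of these equals
$\omega^{-1}$.
\end{proof}

\begin{thebibliography}{BLGGT}

\bibitem[Bar20]{Bar20} R.~Bartlett, \emph{On the irreducible components of some
crystalline deformation rings}, Forum Math. Sigma \textbf{8} (2020);
arXiv:1904.12548.

\bibitem[Bar21]{Bar21} R.~Bartlett, \emph{Potentially diagonalisable lifts with
controlled Hodge--Tate weights}, Doc. Math. \textbf{26} (2021); arXiv:1812.02042.

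\bibitem[Bar23]{Bar23} R.~Bartlett, \emph{Potential diagonalisability of
pseudo-Barsotti--Tate representations}, J. Th\'eor. Nombres Bordeaux \textbf{35}
(2023); arXiv:2001.08660.

\bibitem[BLGGT]{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor,
\emph{Potential automorphy and change of weight}, Ann. of Math. \textbf{179}
(2014), 501--609.

\bibitem[BLL]{BLL} R.~Bartlett, B.~V.~Le Hung and B.~Levin, \emph{Resolutions of
spaces of crystalline representations and modularity}, with an appendix by
A.~Dotto, arXiv:2604.17466.

\bibitem[Fon90]{Fon90} J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques des
corps locaux I}, The Grothendieck Festschrift II, Progr. Math. \textbf{87} (1990),
249--309.

\bibitem[Gao1]{Gao} H.~Gao, \emph{A note on crystalline liftings in the $\Qp$
case}, arXiv:1505.00125.

\bibitem[Gao2]{Gao2} H.~Gao, \emph{Crystalline liftings and weight part of Serre's
conjecture}, arXiv:1504.01233.

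\bibitem[Gao3]{Gao3} H.~Gao, \emph{Adapted bases of Kisin modules and Serre
weights}, arXiv:1505.02664.

\bibitem[GL14]{GL14} H.~Gao and T.~Liu, \emph{A note on potential
diagonalizability of crystalline representations}, Math. Ann. \textbf{360} (2014),
481--487.

\bibitem[GL24]{GL24} H.~Gao and T.~Liu, \emph{Integral filtered Sen theory and
applications}, arXiv:2411.11084.

\bibitem[GLS14]{GLS14} T.~Gee, T.~Liu and D.~Savitt, \emph{The
Buzzard--Diamond--Jarvis conjecture for unitary groups}, J. Amer. Math. Soc.
\textbf{27} (2014), 389--435.

\bibitem[GLS15]{GLS15} T.~Gee, T.~Liu and D.~Savitt, \emph{The weight part of
Serre's conjecture for $\GL(2)$}, Forum Math. Pi \textbf{3} (2015).

\bibitem[Kis06]{Kis06} M.~Kisin, \emph{Crystalline representations and
$F$-crystals}, Algebraic geometry and number theory, Progr. Math. \textbf{253}
(2006), 459--496.

\bibitem[Kis08]{Kis08} M.~Kisin, \emph{Potentially semi-stable deformation rings},
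J. Amer. Math. Soc. \textbf{21} (2008), 513--546.

\bibitem[Kis09]{Kis09} M.~Kisin, \emph{Moduli of finite flat group schemes, and
modularity}, Ann. of Math. \textbf{170} (2009), 1085--1180.

\bibitem[LLLM]{LLLM} D.~Le, B.~V.~Le Hung, B.~Levin and S.~Morra, \emph{Local
models for Galois deformation rings and applications}, Invent. Math. \textbf{231}
(2023), 1277--1488.

\bibitem[Mel]{Mel} A.~Melnikov, \emph{$B$-orbits in solutions to the equation
$X^2=0$ in triangular matrices}, J. Algebra \textbf{223} (2000), 101--108.

\bibitem[PY]{PY} D.~Pham and S.~Yin, \emph{On some new cases of the
Breuil--M\'ezard conjecture for $\check G$-crystalline representations},
arXiv:2612.15926.

\bibitem[Wang]{Wang} X.~Wang, \emph{Weight elimination in two dimensions when
$p=2$}, Math. Res. Lett. \textbf{29} (2022).

\end{thebibliography}

\end{document}
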